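\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Heavy traffic limit of the dynamic traveling repairman problem: a disproof of the Bertsimas--van Ryzin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a fleet of vehicles serving demands which appear at random times and places in a square. Bertsimas and van Ryzin conjectured that, as the load $\rho$ tends to one, it is optimal to collect demands in batches and serve them along shortest tours. The resulting system time carries the factor $\beta^2/2$, where $\beta$ is the traveling salesman constant. We show that the conjecture is false for every fleet size and every continuous positive demand density. The optimal system time multiplied by $(1-\rho)^2$ does converge, and its limit has the conjectured form, but with a universal constant strictly smaller than $\beta^2/2$. The improvement comes from a two-level rule which postpones service wherever the local queue length does not exceed a threshold. The rule is evaluated through a basic adjoint relationship (BAR), under renewal arrivals and general service times with finite second moments.
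\end{abstract}

\section{Introduction}

We consider $c$ vehicles of unit speed in a square. Demands arrive at rate $\lambda$, their locations are drawn from a density $f$, and each needs some service on site. The aim is to minimize the mean system time of a demand. This is the dynamic traveling repairman problem of Bertsimas and van Ryzin \cite{BvR91,BvR93a,BvR93b}, a basic model of dynamic vehicle routing.

No exact solution is known, so attention has turned to heavy traffic, where the load $\rho$ due to on-site service tends to one. It is shown in \cite{BvR93b} that policies which partition the region and serve batches along shortest tours attain, asymptotically, the system time
\begin{equation}\label{eq:conj}
 \frac{\beta^2}{2}\,\frac{\lambda\big(\int f^{2/3}\big)^3}{c^2(1-\rho)^2},
\end{equation}
where $\beta\approx0.712$ is the constant of Beardwood, Halton and Hammersley \cite{BHH}. If the mean system time is not allowed to depend on the location, $(\int f^{1/2})^2$ replaces $(\int f^{2/3})^3$. The lower bounds of \cite{BvR93b} have $4/(9\pi)\approx0.14$ in place of $\beta^2/2\approx 0.25$, and its authors conjectured that their policies are asymptotically optimal. The corresponding lower bound has since been quoted as a theorem, with reference to the thesis of Xu \cite{Xu}, and serves as the benchmark for optimality in heavy load (see \cite{Bullo,Pavone}). We know \cite{Xu} only through such quotations.

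We prove that this lower bound does not hold, and we give the statement which replaces it. The optimal system time is asymptotically \eqref{eq:conj} with a constant $\gamma_*<\beta^2/2$ in place of $\beta^2/2$. This constant is the value of a control problem for Poisson points in a single cell, and does not depend on any data of the model. The reason for the strict inequality is simple. A neighborhood which happens to hold very few demands is expensive to visit per demand. If it is skipped, these demands are picked up cheaply in the next round, when new demands have appeared around them.

Our method has some resemblance to Miyazawa's study \cite{Miya} of a queue whose service speed is switched by a threshold on the queue length. There, no process limit is used. The test function in the stationary equation, called the BAR \cite{BDM}, is corrected by residual times so that jumps vanish on average, and only boundary terms are left to estimate. We also use a threshold and a corrected BAR. Our threshold is put on local queue lengths. Our BAR is written for the backlog of a vehicle, and the work which past arrivals will release in the future takes the place of the residual times. Unlike in \cite{Miya}, our test function is quadratic, as in Kingman's bound \cite{King}.

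Several tools are borrowed. The correction term is of Gordin's type \cite{Gordin}, patching of tours goes back to Karp \cite{Karp}, and the bound $4/(9\pi)$ is that of \cite{BvR93b}. Short paths through only a fraction of a static point set were studied by Aldous and Krikun \cite{AK}.

The rest of the paper has five sections. Section~\ref{sec:frame} defines the model and the cell problem. Section~\ref{sec:seq} states the assumptions and the main results. Section~\ref{sec:bar} turns a rule for one cell into a policy for the fleet and derives its BAR. The main results are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} discusses what is left open. Three auxiliary lemmas are proved in the appendix.

\section{Framework for the repairman problem}\label{sec:frame}

\subsection{Model}

Demand $j\ge1$ arrives at time $t_j=A_1+\dots+A_j$ at location $\xi_j\in[0,1]^2$, and needs service time $B_j$. The sequences $\{A_j\}$, $\{\xi_j\}$ and $\{B_j\}$ are independent, and each is i.i.d. The $c$ vehicles start at the origin and move at speed at most one. A vehicle serves one demand at a time and stands at its location while doing so. Let $d_j\le\infty$ be the time at which the service of demand $j$ is completed.

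A policy is \emph{admissible} if, for every $j\ge0$, the actions before time $t_{j+1}$ are determined by $\xi_1,\dots,\xi_j$ and by a random element independent of all the locations. Thus a policy may be randomized, and may even know all arrival and service times in advance. The policies which we construct use no such advance knowledge.

For a weight function $h>0$ on the square, the cost of a policy is
\begin{equation}\label{eq:cost}
 T_h=\limsup_{J\to\infty}\frac1J\,\E\sum_{j=1}^J h(\xi_j)\,(d_j\wedge t_J-t_j).
\end{equation}
The sum for $h\equiv1$ is the integral over $[0,t_J]$ of the number of demands in the system. So $T_1$ is the mean system time in the sense of Little's law.

\subsection{Cell problem}

Fix a real $L\ge1$ and an integer $H\ge1$. For a finite set $S\subset[0,L]^2$, let $\TSP(S)$ be the length of a shortest closed curve through $S$ and the origin. Let $\Pi_1,\dots,\Pi_H$ be independent Poisson processes of unit intensity on $[0,L]^2$. We use two classical facts \cite{Few,BHH,Steele}. With an absolute constant $C$,
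\begin{equation}\label{eq:BHH}
 \TSP(S)\le CL(1+\sqrt{|S|}),\qquad \lim_{L\to\infty}\E[\TSP(\Pi_1)]/L^2=\beta\in(0,1).
\end{equation}

A \emph{rule} chooses, at each step $n=1,\dots,H$, a set $S_n\subset P_{n-1}\cup\Pi_n$ to be served, as a measurable function of $\Pi_1,\dots,\Pi_n$. Here $P_0=\emptyset$, and $P_n=(P_{n-1}\cup\Pi_n)\setminus S_n$ is the postponed set. We require $P_H=\emptyset$. The delay and the travel per point are
\begin{equation}\label{eq:wl}
 w=\frac12+\frac1{HL^2}\sum_{n=1}^H\E|P_n|,\qquad
 \ell=\frac1{HL^2}\sum_{n=1}^H\big(\E[\TSP(S_n)]+L\big).
\end{equation}
The term $1/2$ accounts for the wait until the first step, and the term $L$ for the move to the next cell. Define
\begin{equation}\label{eq:gamma}
 \gamma_*=\inf\, w\ell^2,
\end{equation}
the infimum being over all $L$, $H$ and rules. The rule which never postpones has $w\ell^2\to\beta^2/2$ as $L\to\infty$.

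\section{A sequence of repairman problems}\label{sec:seq}

\subsection{Assumptions}

We index the models by $r\in(0,1/2]$ and assume the following.
\begin{itemize}
\item[(3.a)] The law of $B_j$ does not depend on $r$. It has mean $b>0$ and a finite second moment.
\item[(3.b)] $A_j$ is distributed as $A/(1-r)$, where $A>0$, $\E A=b/c$ and $\E A^2<\infty$.
\item[(3.c)] The density $f$ of $\xi_j$ and the weight $h$ are continuous and positive on $[0,1]^2$, and do not depend on $r$.
\end{itemize}
Put $\lambda=c/b$. The $r$-th model has arrival rate $\lambda^{(r)}=(1-r)\lambda$ and load $\rho=1-r$. Let $T_h^{*(r)}$ be the infimum of $T_h$ over its admissible policies, and put
\[
 \Theta=\int_{[0,1]^2}h^{1/3}f^{2/3}.
\]

\subsection{Main results}

\begin{theorem}\label{thm:limit}
Under (3.a)--(3.c),
\[
 \lim_{r\downarrow0}\,(cr)^2\,T_h^{*(r)}=\gamma_*\,\lambda\,\Theta^3 .
\]
\end{theorem}

\begin{theorem}\label{thm:gap}
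$\displaystyle \frac4{9\pi}\le\gamma_*<\frac{\beta^2}2$.
\end{theorem}

Call a family of policies, one for each $r$, \emph{asymptotically unbiased} if $T_h/T_1\to\int hf$ as $r\downarrow0$ for every continuous positive $h$. This says that the location of a demand does not affect the leading term of its mean system time.

\begin{corollary}\label{cor:main}
Under (3.a)--(3.c), the least value of $\liminf_{r\downarrow0}(cr)^2T_1$ is $\gamma_*\lambda(\int f^{2/3})^3$ among all families of admissible policies, and $\gamma_*\lambda(\int f^{1/2})^2$ among the asymptotically unbiased ones. Both values are attained as limits, and both are strictly smaller than the values conjectured in \cite{BvR93b}.
\end{corollary}

\begin{remark}\rm
Poisson arrivals, one vehicle and $f\equiv1$ are covered, so the conjecture already fails in the original model of \cite{BvR91}. Theorem~\ref{thm:limit} also shows that advance knowledge of arrival and service times has no effect on the leading term.
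\end{remark}

\section{BAR for release policies}\label{sec:bar}

\subsection{Auxiliary lemmas}

The first lemma joins pieces of a route into a tour.

\begin{lemma}\label{lem:patch}
Suppose that finitely many rectifiable arcs, of total length $\Lambda$, have their endpoints on the boundary of a square of side $s$. Then there is a closed curve of length at most $\Lambda+8s$ which consists of these arcs, each used once, and of pieces of the boundary, and which covers the whole boundary.
\end{lemma}

The second compares the demands in a small square with a Poisson process.

\begin{lemma}\label{lem:poisson}
Let $1\le L\le L_0$ and $0\le\eps\le1$. Let $\Gamma$ be a square of side $s$ on which $|Ms^2f(x)-L^2|\le\eps L^2$. Draw $M$ independent points from $f$, keep those in $\Gamma$, and magnify $\Gamma$ to $[0,L]^2$. The resulting set can be coupled with $\Pi_1$ so that they differ with probability at most $C(\eps+1/M)$. If a rule is fed with $H$ independent such sets, the means of $|P_n|$, $|S_n|$ and $\TSP(S_n)$ change by at most $C(\eps+1/M)^{1/2}$. Here $C$ depends only on $L_0$ and $H$.
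\end{lemma}

The third says that side information does not help in the cell problem.

\begin{lemma}\label{lem:adapted}
Let $\{\mathcal G_n\}$ be a filtration such that $\Pi_n$ is $\mathcal G_n$-measurable and independent of $\mathcal G_{n-1}$. Allow $S_n$ to be any $\mathcal G_n$-measurable choice, with $P_H=\emptyset$. Then, for all $\alpha,p>0$,
\[
 \alpha w+p\,\ell\ge3\,(\gamma_*\,\alpha\, p^2/4)^{1/3}.
\]
\end{lemma}

\subsection{Release policy}\label{sec:policy}

Fix a rule, with parameters $L,H,w,\ell$, and fix $\kappa,\eps\in(0,1)$. In this section and in Section~\ref{sec:upper}, $C$ may depend on the rule and on the model, but not on $\kappa$, $\eps$ or $r$. We write $O(\sqrt\eps)$ for a quantity bounded by $C\sqrt\eps$ once $r$ is small enough. Put
\begin{equation}\label{eq:M}
 \mu=(h^2f)^{-1/3},\qquad M=\Big(\frac{(1+\kappa)\,\ell\,\Theta\,\lambda}{cr}\Big)^2 .
\end{equation}
Note that $\int hf\mu=\int(f/\mu)^{1/2}=\Theta$.

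Cut the unit square into $K^2$ equal squares, called \emph{districts}, with $K\ge1/\eps$ so large that $f$ and $h$ vary by a factor at most $1+\eps$ on each. Let $f_i,h_i,\mu_i$ be the values at the center of district $i$. Fix an integer $N\ge1/\eps$ with $N\equiv1\pmod{cH}$. Cut district $i$ into $N$ equal horizontal \emph{strips}, and these into square \emph{cells} of side $s_i$. Choose $s_i$, and a multiple $M_i$ of $N$, so that
\begin{equation}\label{eq:sizes}
 M_i/M\to\mu_i,\qquad M_if_is_i^2\to L^2\qquad(r\downarrow0).
\end{equation}

The $\nu$-th \emph{release} of district $i$ takes place at arrival number $\nu M_i/N$, and is defined as follows.
\begin{itemize}
\item It concerns the strip numbered $\nu \bmod N$.
\item Every cell of this strip performs step $n$ of the rule, where $n\equiv\nu\pmod H$. The input $\Pi_n$ is the set of those among the last $M_i$ demands which lie in the cell, magnified to $[0,L]^2$.
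\item The chosen sets $S_n$ form one \emph{trip}, which is assigned to the vehicle numbered $\lfloor\nu/H\rfloor\bmod c$.
\end{itemize}
Since $N\equiv1\pmod H$, each cell runs through the steps $1,\dots,H$ in order and then starts afresh. We call such a run a \emph{window} of the cell.

On a trip, the vehicle goes from the origin to the strip, passes the lower left corners of its cells in snake order, makes the shortest tour in each cell, and returns. It spends the travel time
\[
 3+\sum_{\text{cells}}\frac{s_i}{L}\big(\TSP(S_n)+L\big),
\]
waiting at the end if it is early. Each vehicle performs its trips in the order of release.

To start the scheme, generate fictitious demands $j\le0$ with independent locations and service times of the same laws. Those not yet released at time zero are treated as real.

Fix one vehicle. Let $X_j$ be the total duration of the trips assigned to it at arrival $j$. Let $Y_j$ be the same quantity with every service time replaced by $b$. Then $Y_j$ is a function of at most $CM$ of the most recent locations. Put $y_j=\E Y_j$. This sequence is periodic, and we denote its average by $\bar y$.

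\begin{lemma}\label{lem:mean}
We have $c\bar y=b+\ell\,\Theta M^{-1/2}(1+O(\sqrt\eps))$. The numbers $z_j=j\bar y-\sum_{j'=1}^jy_{j'}$ satisfy $z^*:=\sup_j|z_j|\le C\sqrt\eps M$ for small $r$.
\end{lemma}

\begin{proof}
Consider district $i$ over $cHN$ consecutive releases, that is, over $cHM_i$ arrivals. Since $N$ and $cH$ are coprime, our vehicle receives each pair of a strip and a step exactly once. Every demand is released within its window. Hence the mean service work given to the vehicle is exactly $bHM_i\,\PP(\xi_1\in\text{district }i)$.

The district has $K^{-2}s_i^{-2}$ cells. By Lemma~\ref{lem:poisson} and \eqref{eq:sizes}, the mean travel time given to the vehicle is
\[
 3HN+K^{-2}s_i^{-2}\,\frac{s_i}L\,HL^2\big(\ell+O(\sqrt\eps)\big)
 =HK^{-2}\,\ell\,\sqrt{M_if_i}\,\big(1+O(\sqrt\eps)\big).
\]
Divide by $HM_i$ and sum over $i$. Since $\int(f/\mu)^{1/2}=\Theta$, the first claim follows.

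For the second, the contribution of district $i$ to $z_j$ is periodic, so it suffices to bound it over the above $cHN$ releases. The travel part is $o(M)$. A strip has $n_i\le CK^{-2}M/N$ cells. By Lemma~\ref{lem:poisson}, the mean service work which release $\nu$ gives to the vehicle is $n_i(e_\nu+O(\sqrt\eps))$, where $e_\nu$ is bounded by $C$ and has period $cH$. So the partial sums deviate from their linear trend by at most $Cn_i(1+N\sqrt\eps)$. Summing over the $K^2$ districts and using $1/N\le\eps$ gives the claim.
\end{proof}

We next define the correction term. Write $\E_j$ for the conditional expectation given all locations with index at most $j$, and put
\begin{equation}\label{eq:Z}
 Z_j=\sum_{j'>j}(\E_jY_{j'}-y_{j'}),\qquad
 \eta_j=\sum_{j'\ge j}(\E_jY_{j'}-\E_{j-1}Y_{j'}).
\end{equation}
Only the terms with $j'\le j+CM$ can be nonzero. Clearly $\E Z_j=0$, $\E_{j-1}\eta_j=0$ and
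\begin{equation}\label{eq:coboundary}
 Z_j-Z_{j-1}=\eta_j-(Y_j-y_j).
\end{equation}

\begin{lemma}\label{lem:var}
$\E\eta_j^2\le C$ and $\E Z_j^2\le CM$ for small $r$.
\end{lemma}

\begin{proof}
Replace one location by an independent copy. This affects at most two cells, and one window of each. A window of a cell with $n$ demands contributes at most $C(1+n)$ to the $Y$'s. The numbers of other demands in the two affected windows are binomial with bounded means. Hence the sum of the absolute changes of all the $Y$'s has second moment at most $C$.

By Jensen's inequality this bounds $\E\eta_j^2$. The sum $\sum_{j<j'\le j+CM}Y_{j'}$ depends on at most $CM$ locations, so its variance is at most $CM$ by the Efron--Stein inequality \cite{ES,Steele}. Its centered conditional expectation $Z_j$ has no larger variance.
\end{proof}

\subsection{BAR for the backlog}

Let $V_j$ be the time which the vehicle needs, just after arrival $j$, to finish the trips assigned to it so far. Then $V_0=0$ and
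\[
 V_j=V_{j-1}-A_j+I_j+X_j,\qquad I_j=(A_j-V_{j-1})^+ .
\]
Here $I_j$ is the idle time between two arrivals.

\begin{lemma}\label{lem:backlog}
If $\eps$ is small enough in terms of $\kappa$, then, as $r\downarrow0$,
\[
 \limsup_{J\to\infty}\frac1J\sum_{j=0}^{J-1}\E V_j\le C\sqrt\eps\,M+o(M).
\]
\end{lemma}

\begin{proof}
({\bf Step 1}) We correct the backlog. Put $U_j=V_j+Z_j+z_j$. By \eqref{eq:coboundary},
\begin{equation}\label{eq:U}
 U_j-U_{j-1}=-\delta+I_j+\zeta_j,
\end{equation}
where
\[
 \delta=1/\lambda^{(r)}-\bar y,\qquad
 \zeta_j=(1/\lambda^{(r)}-A_j)+(X_j-Y_j)+\eta_j .
\]
Take the filtration generated by the arrival times, the locations and the service times of the released demands. Releases do not depend on service times, so $\zeta_j$ is a martingale difference for this filtration.

The quantity $\E(X_j-Y_j)^2$ equals $\mathrm{Var}(B_1)$ times the mean number of demands assigned to the vehicle at arrival $j$. By this and Lemma~\ref{lem:var}, the long-run average of $\E\zeta_j^2$ is at most $C$. Moreover $1/\lambda^{(r)}-b/c=r/\lambda^{(r)}$, so Lemma~\ref{lem:mean} and \eqref{eq:M} give
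\[
 \delta=\frac r{\lambda^{(r)}}-\frac r\lambda\,\frac{1+O(\sqrt\eps)}{1+\kappa}.
\]
Hence $\kappa r/(4\lambda)\le\delta\le Cr$ if $\eps$ is small in terms of $\kappa$.

({\bf Step 2}) We apply the test function $u\mapsto u^2$. From \eqref{eq:U},
\begin{equation}\label{eq:BAR}
 \E U_j^2-\E U_{j-1}^2=-2\delta\,\E U_{j-1}+2\,\E[U_{j-1}I_j]+\E(\zeta_j+I_j-\delta)^2 .
\end{equation}
The average of \eqref{eq:BAR} over $j$ is our BAR, and $\E[U_{j-1}I_j]$ is its boundary term. We have $\E U_{j-1}\ge\E V_{j-1}-z^*$, $I_j\le A_j$ and $V_{j-1}I_j\le A_j^2/4$. By Lemma~\ref{lem:var},
\begin{equation}\label{eq:bdry}
 \E[U_{j-1}I_j]\le C+C\sqrt{M\,\E I_j^2}+z^*\,\E I_j .
\end{equation}

({\bf Step 3}) We estimate the boundary term. For fixed $r$, \eqref{eq:BAR} and \eqref{eq:bdry} show that $\E U_J^2=O(J)$. Hence $\E U_J=o(J)$, and \eqref{eq:U} gives $J^{-1}\sum_{j\le J}\E I_j\to\delta$. For every $x>0$,
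\[
 \E I_j^2\le x\,\E I_j+\E[A_j^2;A_j>x].
\]
Since $\delta\le Cr$, the quantity $\iota_r=\limsup_JJ^{-1}\sum_{j\le J}\E I_j^2$ tends to zero with $r$. Now sum \eqref{eq:BAR} over $j\le J$, drop $\E U_J^2\ge0$, and use \eqref{eq:bdry}. This yields
\[
 \limsup_{J\to\infty}\frac1J\sum_{j=0}^{J-1}\E V_j\le2z^*+\frac C\delta\big(1+\sqrt{M\iota_r}\,\big).
\]
As $1/\delta\le C\sqrt M/\kappa$, the last term is $o(M)$. Lemma~\ref{lem:mean} completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

Theorem~\ref{thm:limit} is split into the following two propositions.

\begin{proposition}\label{pro:upper}
$\limsup_{r\downarrow0}(cr)^2T_h^{*(r)}\le\gamma_*\lambda\Theta^3$.
\end{proposition}

\begin{proposition}\label{pro:lower}
$\liminf_{r\downarrow0}(cr)^2T_h^{*(r)}\ge\gamma_*\lambda\Theta^3$.
\end{proposition}

\subsection{Proof of Proposition \ref{pro:upper}}\label{sec:upper}

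We use the release policy, and split the system time of a demand at the release of its trip.

Consider first the time before release, in a cell of district $i$. A demand waits on average $(M_i-1)/2$ interarrival times until the next step of its cell, and $M_i$ more for each postponement. Interarrival times are independent of the locations. So, by \eqref{eq:wl} and Lemma~\ref{lem:poisson}, the long-run mean time before release, per demand of this cell, is
\begin{equation}\label{eq:hold}
 \big(1+O(\sqrt\eps)\big)\,wM\mu_i/\lambda .
\end{equation}
As $\int hf\mu=\Theta$, this part contributes $(1+O(\sqrt\eps))\,wM\Theta/\lambda$ to $T_h$.

Consider next the time after release. Let $Q_j$ be the number of unfinished demands assigned to a given vehicle just after arrival $j$. All but at most one of them have not started service, and their service times are independent of everything observed so far. Hence $\E V_j\ge b(\E Q_j-1)$.

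The time spent after release by the demands of this vehicle, up to $t_J$, is at most $\sum_{j<J}Q_jA_{j+1}$, and $A_{j+1}$ is independent of $Q_j$. By Lemma~\ref{lem:backlog}, this part contributes at most $C\sqrt\eps M+o(M)$ to $T_h$.

Adding the two parts and using \eqref{eq:M}, we get
\[
 \limsup_{r\downarrow0}(cr)^2T_h\le(1+C\sqrt\eps)(1+\kappa)^2\,w\ell^2\,\lambda\,\Theta^3 .
\]
Let $\eps\downarrow0$, then $\kappa\downarrow0$, and take the infimum over rules. \qed

\subsection{Proof of Proposition \ref{pro:lower}}

Take a sequence $r\downarrow0$ and admissible policies such that $(cr)^2T_h/\lambda\to g<\infty$. We show that $g\ge\gamma_*\Theta^3$. In this proof, $C$ depends only on $f$, $h$ and $c$.

\medskip\noindent({\bf Step 1}) We bound the total travel. Fix $r$, and let $Q$ be the number of demands present at time $t_J$. For $x>0$, such a demand has either spent more than $x$ in the system or arrived during $[t_J-x,t_J]$. Since $T_h<\infty$ and $h$ is bounded away from zero,
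\[
 \limsup_{J\to\infty}\E Q/J\le CT_h/x .
\]
Hence $\E Q=o(J)$. The total service requirement of these demands is at most $(Q\sum_{j\le J}B_j^2)^{1/2}$, whose mean is $o(J)$. So the distance $D_J$ covered by all vehicles up to $t_J$ satisfies
\begin{equation}\label{eq:travel}
 \E D_J\le cJ/\lambda^{(r)}-bJ+o(J)=J\,cr/\lambda^{(r)}+o(J).
\end{equation}

\medskip\noindent({\bf Step 2}) We derive cell rules from the policy. Fix $\theta>0$, $\eps\in(0,1)$, and integers $H$ and $L$ with $L^2\min f\ge1$. Put
\[
 m=\lceil\theta\lambda/(crL)\rceil,\qquad M=m^2L^2,
\]
so that $\sqrt M\sim\theta\lambda/(cr)$. Cut the unit square into $m^2$ equal cells. For a cell $\Gamma$, let $f_\Gamma,h_\Gamma$ be the values at its center, and put $L_\Gamma=L\sqrt{f_\Gamma}$. Magnify $\Gamma$ by the factor $\sqrt{Mf_\Gamma}$ to $[0,L_\Gamma]^2$.

The $n$-th \emph{slot} consists of the demands $(n-1)M+1,\dots,nM$ and of the time interval $(t_{(n-1)M},t_{nM}]$, with $t_0=0$. Group the slots into windows of $H$ consecutive slots. Fix a cell and a window. The input at each step is the set of demands of the corresponding slot which lie in the cell. At each step but the last, serve those input points of the window which the policy completes during that slot. At the last step, serve all the rest. Let $w_\Gamma,\ell_\Gamma$ be given by \eqref{eq:wl} for this scheme, with $L_\Gamma$ in place of $L$.

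The inputs are not exactly Poisson. By Lemma~\ref{lem:poisson} and the continuity of $f$, we can couple the input of each slot with a Poisson process, independently over slots, with failure probability $o(1)$ as $r\downarrow0$. For the Poisson inputs, follow the scheme until the first failure, and serve everything from then on.

Let $\mathcal G_n$ be generated by the arrival and service times, the random element of the policy, and all locations and coupling variables up to the $n$-th slot of the window. Admissibility shows that Lemma~\ref{lem:adapted} applies. The costs on the failure event have mean $o(1)$, by the Cauchy--Schwarz inequality. Hence, for each fixed $p>0$, uniformly over cells and windows,
\begin{equation}\label{eq:cellineq}
 h_\Gamma w_\Gamma+p\,f_\Gamma^{-1/2}\ell_\Gamma\ge3\,(\gamma_*p^2/4)^{1/3}\,(h_\Gamma/f_\Gamma)^{1/3}-o(1).
\end{equation}

\medskip\noindent({\bf Step 3}) We add up these inequalities. Let $J$ be a multiple of $HM$. Multiply \eqref{eq:cellineq} by $f_\Gamma/m^2$, sum over the cells, and average over the first $J/(HM)$ windows. The right side becomes $3(\gamma_*p^2/4)^{1/3}\Theta-o(1)$. On the left, we use
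\[
 \frac{f_\Gamma}{m^2}\cdot\frac1{HL_\Gamma^2}=\frac1{HM}.
\]

For the delay terms, call a slot short if it lasts less than $(1-\eps)M/\lambda$. This has probability $o(1)$. If demand $j$ belongs to $k$ postponed sets, then $k-1$ whole slots of its window lie within $[t_j,d_j\wedge t_J]$. Therefore
\[
 k\le1+\frac{\lambda\,(d_j\wedge t_J-t_j)}{(1-\eps)M}+\#\{\text{short slots in its window}\}.
\]
Since $\lambda T_h/M\to g/\theta^2$, the delay terms add up to at most
\[
 x:=C+\frac g{(1-\eps)\theta^2}
\]
when $J\to\infty$ and then $r\downarrow0$.

For the travel terms, fix a cell and a step other than the last. Each served point lies on a maximal piece of a vehicle's path which stays in the open cell during the slot. Keep finitely many such pieces covering the served points. At most $2c$ of their endpoints are interior to the cell, and we extend these to the boundary at cost at most $1/(2m)$ each. By Lemma~\ref{lem:patch}, the shortest tour before magnification is at most the distance driven in the open cell during the slot, plus $(8+c)/m$.

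For the last step, \eqref{eq:BHH} gives $\E[\TSP(S_H)]\le CL(1+L\sqrt H)$. Thus the terms $f_\Gamma^{-1/2}\ell_\Gamma$ add up to at most
\[
 \sqrt M\,\E D_J/J+C/L+C/\sqrt H .
\]
By \eqref{eq:travel}, this is at most $y:=\theta+C/L+C/\sqrt H$ in the same limit.

We have shown that $x+py\ge3(\gamma_*p^2/4)^{1/3}\Theta$ for all $p>0$. Taking $p=2x/y$ gives $xy^2\ge\gamma_*\Theta^3$. Let $L,H\to\infty$, and then $\theta,\eps\downarrow0$. This gives $g\ge\gamma_*\Theta^3$. \qed

\subsection{Proof of Theorem \ref{thm:gap}}

We first prove the strict inequality, using a two-level rule. Put
\[
 k=900,\qquad a=5k,\qquad q=e^{-a^2}a^{2k}/k!,\qquad u=q/(2a^2).
\]
Let $H=2$, let $L$ be a multiple of $a$, and cut $[0,L]^2$ into $L^2/a^2$ boxes of side $a$. At step 1, postpone the points of every box which holds at most $k$ points, and serve all others. At step 2, serve everything. A box holds exactly $k$ points of $\Pi_1$ with probability $q$.

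\medskip\noindent({\bf Step 1}) We bound the added delay. Below $k$, each Poisson probability with mean $a^2$ is at most $k/a^2\le1/2$ times the next one. So a box holds at most $k$ points with probability at most $2q$. Hence
\begin{equation}\label{eq:P1}
 \E|P_1|\le2kq\,L^2/a^2=4ku\,L^2,\qquad w\le\tfrac12+2ku .
\end{equation}

\medskip\noindent({\bf Step 2}) We bound the travel saved at step 1. Take a shortest tour of $\Pi_1$ and a box which holds exactly $k$ points. For each such point $x$, let $r_x$ be the smaller of its distance to the boundary of the box and half its distance to the nearest other point of the box. The open discs with centers $x$ and radii $r_x$ are disjoint and lie in the box. The tour passes through $x$ and through the origin, so its length in the disc around $x$ is at least $2r_x$.

Given their number, the $k$ points are independent and uniform in the box. Hence $\PP(r_x\le ta)\le4t+4\pi kt^2$. Integrating up to $t=(4\pi k)^{-1/2}$, we obtain the conditional mean bound
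\[
 \E\sum_x2r_x\ge a\Big(\frac23\sqrt{\frac k\pi}-\frac1\pi\Big)>10a .
\]

Now delete the part of the tour in the open box, and join the remaining arcs by Lemma~\ref{lem:patch}, at cost at most $8a$. The added pieces lie on the boundary of the box, so they do not enter any other open box. We may therefore treat all boxes with exactly $k$ points in turn. The final curve passes through the origin and all points outside these boxes, and in particular through $S_1$. Thus
\begin{equation}\label{eq:S1}
 \E[\TSP(S_1)]\le\E[\TSP(\Pi_1)]-2a\,q\,L^2/a^2=\E[\TSP(\Pi_1)]-4au\,L^2 .
\end{equation}

\medskip\noindent({\bf Step 3}) We bound the travel added at step 2. Join each $x\in P_1$ by a return trip to the nearest point of $\Pi_2\cup\{0\}$. For $t\le\sqrt2L$, the disc of radius $t$ around $x$ contains the copy of $[0,L]^2$ shrunk about $x$ by the factor $t/(\sqrt2L)$. This copy lies in $[0,L]^2$ and has area $t^2/2$.

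Since $\Pi_2$ is independent of $P_1$, the mean length of a return trip is at most
\[
 2\int_0^\infty e^{-t^2/2}\,dt=\sqrt{2\pi}<3 .
\]
This bound does not involve the size of the box. By \eqref{eq:P1},
\begin{equation}\label{eq:S2}
 \E[\TSP(S_2)]\le\E[\TSP(\Pi_2)]+12ku\,L^2 .
\end{equation}

By \eqref{eq:BHH}, \eqref{eq:S1} and \eqref{eq:S2},
\[
 0\le\limsup_{L\to\infty}\ell\le\beta-2au+6ku=\beta-4ku .
\]
Since $\beta<1$, we have $\beta-4ku\le\beta(1-4ku)$. With \eqref{eq:P1}, we conclude that
\begin{equation}\label{eq:gain}
 \gamma_*\le\frac{\beta^2}2(1+4ku)(1-4ku)^2\le\frac{\beta^2}2(1-4ku)<\frac{\beta^2}2 .
\end{equation}

It remains to prove $\gamma_*\ge4/(9\pi)$, for which we adapt the nearest neighbor argument of \cite{BvR91,BvR93b}. Take any rule. If two points are served together, then either both belong to one $\Pi_n$, or one belongs to some $\Pi_n$ and the other to $P_{n-1}$. So the mean number of such pairs at distance at most $z$ is at most
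\[
 \pi z^2\Big(HL^2/2+\sum_n\E|P_n|\Big)=\pi z^2w\,HL^2 .
\]
Put $z_0=(\pi w)^{-1/2}$, so that $z_0<1\le L$. A tour of a nonempty $S_n$ has $|S_n|-1$ edges between points of $S_n$. Therefore
\[
 \TSP(S_n)+L\ge\int_0^{z_0}\big(|S_n|-\#\{\text{pairs in $S_n$ at distance}\le z\}\big)\,dz .
\]
Summing over $n$ and taking means gives $\ell\ge\int_0^{z_0}(1-\pi wz^2)\,dz=2z_0/3$. That is, $w\ell^2\ge4/(9\pi)$. \qed

\subsection{Proof of Corollary \ref{cor:main}}

The first value is Theorem~\ref{thm:limit} for $h\equiv1$. For the second, take $h=f^{-1/2}$, so that $\Theta=\int hf=\int f^{1/2}$. An asymptotically unbiased family has $T_h\sim\Theta T_1$, and Theorem~\ref{thm:limit} gives $\liminf(cr)^2T_1\ge\gamma_*\lambda\Theta^2$.

Conversely, $\mu\equiv1$ for this $h$. By \eqref{eq:hold}, the mean time before release under the release policy is then the same in all cells, up to a factor $1+O(\sqrt\eps)$. The time after release is a fraction $O(\sqrt\eps)$ of it. Let $w\ell^2\to\gamma_*$, $\kappa\downarrow0$ and $\eps\downarrow0$ slowly enough as $r\downarrow0$. The resulting family is asymptotically unbiased, and $(cr)^2T_1\to\gamma_*\lambda\Theta^2$. The strict inequalities are Theorem~\ref{thm:gap}. \qed

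\section{Concluding remarks}\label{sec:concl}

We have not determined the numerical value of $\gamma_*$. The gain proved in \eqref{eq:gain} is extremely small, because the boxes were chosen so sparse that no knowledge of optimal tours is needed. It decides the conjecture, but it is not meant as an estimate of the true gap.

The following heuristic, which we do not prove, suggests that the gap is much larger. At unit density, one more point lengthens a shortest tour by about $\beta/2$ on average. Suppose that deleting a given point saves length $x$. Postponing it by one step changes $\log(w\ell^2)$ in proportion to $2+2(\beta/2-x)/\beta$. So postponement should pay once $x>3\beta/2\approx1.07$, which is a far milder requirement than the one in our rule. By Theorem~\ref{thm:limit}, any progress on this question can be made entirely within the cell problem \eqref{eq:gamma}.

\appendix
\section*{Appendix}
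\setcounter{section}{1}

\subsection{Proof of Lemma \ref{lem:patch}}

Form a multigraph whose vertices are the endpoints of the arcs and the corners of the square. Its edges are the arcs and the boundary segments between consecutive vertices. It is connected, and an even number of its vertices have odd degree. Pair these vertices consecutively along the boundary, and add a second copy of the boundary between the two members of each pair. The added parts are disjoint, so their length is at most $4s$. All degrees are now even, and an Euler circuit has length at most $\Lambda+8s$. \qed

\subsection{Proof of Lemma \ref{lem:poisson}}

The probability $\pi_\Gamma$ of the square is at most $2L^2/M$. By Le Cam's inequality \cite{LeCam}, the number of kept points is within $M\pi_\Gamma^2\le4L^4/M$ of a Poisson variable with the same mean, in total variation. Given their number, the points are i.i.d. So the set is within this distance of a Poisson process whose intensity, after magnification, lies in $[1-\eps,1+\eps]$. That process can be coupled with $\Pi_1$ so that they differ with probability at most $\eps L^2$. This proves the first claim.

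Each of $|P_n|$, $|S_n|$ and $\TSP(S_n)$ is at most $C(1+n^*)$, where $n^*$ is the total number of input points. The second moment of $n^*$ is bounded for both inputs. The second claim now follows from the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Lemma \ref{lem:adapted}}

Define functions of a finite set $P$ by backward induction. Let $F_H(\emptyset)=0$ and $F_H(P)=\infty$ for $P\ne\emptyset$, and put
\[
 F_{n-1}(P)=\E\min_{S\subset P\cup\Pi_n}\Big\{p\,\TSP(S)+\alpha\,|(P\cup\Pi_n)\setminus S|+F_n\big((P\cup\Pi_n)\setminus S\big)\Big\}.
\]
Because $\Pi_n$ is independent of $\mathcal G_{n-1}$, induction shows that every adapted choice satisfies
\[
 \E\sum_{n=1}^H\big(p\,\TSP(S_n)+\alpha|P_n|\big)\ge F_0(\emptyset).
\]
The minima are over finitely many subsets, so a measurable minimizer exists. It defines a rule for which equality holds. Thus it suffices to prove the lemma for rules. For a rule, the inequality of arithmetic and geometric means and \eqref{eq:gamma} give
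\[
 \alpha w+\frac{p\ell}2+\frac{p\ell}2\ge3\,(\alpha p^2w\ell^2/4)^{1/3}\ge3\,(\gamma_*\alpha p^2/4)^{1/3}. \qquad\qed
\]

\begin{thebibliography}{99}

\bibitem{AK} D.~Aldous and M.~Krikun (2006). Percolating paths through random points. \emph{ALEA} 1, 89--109.

\bibitem{BHH} J.~Beardwood, J.~H.~Halton and J.~M.~Hammersley (1959). The shortest path through many points. \emph{Proc. Cambridge Philos. Soc.} 55, 299--327.

\bibitem{BvR91} D.~J.~Bertsimas and G.~van Ryzin (1991). A stochastic and dynamic vehicle routing problem in the Euclidean plane. \emph{Oper. Res.} 39, 601--615.

\bibitem{BvR93a} D.~J.~Bertsimas and G.~van Ryzin (1993). Stochastic and dynamic vehicle routing in the Euclidean plane with multiple capacitated vehicles. \emph{Oper. Res.} 41, 60--76.

\bibitem{BvR93b} D.~J.~Bertsimas and G.~van Ryzin (1993). Stochastic and dynamic vehicle routing with general demand and interarrival time distributions. \emph{Adv. Appl. Probab.} 25, 947--978.

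\bibitem{BDM} A.~Braverman, J.~G.~Dai and M.~Miyazawa (2017). Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach. \emph{Stochastic Systems} 7, 143--196.

\bibitem{Bullo} F.~Bullo, E.~Frazzoli, M.~Pavone, K.~Savla and S.~L.~Smith (2011). Dynamic vehicle routing for robotic systems. \emph{Proc. IEEE} 99, 1482--1504.

\bibitem{ES} B.~Efron and C.~Stein (1981). The jackknife estimate of variance. \emph{Ann. Statist.} 9, 586--596.

\bibitem{Few} L.~Few (1955). The shortest path and the shortest road through $n$ points. \emph{Mathematika} 2, 141--144.

\bibitem{Gordin} M.~I.~Gordin (1969). The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} 10, 1174--1176.

\bibitem{Karp} R.~M.~Karp (1977). Probabilistic analysis of partitioning algorithms for the traveling-salesman problem in the plane. \emph{Math. Oper. Res.} 2, 209--224.

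\bibitem{King} J.~F.~C.~Kingman (1962). Some inequalities for the queue $GI/G/1$. \emph{Biometrika} 49, 315--324.

\bibitem{LeCam} L.~Le Cam (1960). An approximation theorem for the Poisson binomial distribution. \emph{Pacific J. Math.} 10, 1181--1197.

\bibitem{Miya} M.~Miyazawa (2023). Diffusion approximation of the stationary distribution of a two-level single server queue. arXiv:2312.11284.

\bibitem{Pavone} M.~Pavone, E.~Frazzoli and F.~Bullo (2011). Adaptive and distributed algorithms for vehicle routing in a stochastic and dynamic environment. \emph{IEEE Trans. Automat. Control} 56, 1259--1274.

\bibitem{Steele} J.~M.~Steele (1997). \emph{Probability Theory and Combinatorial Optimization}. SIAM, Philadelphia.

\bibitem{Xu} H.~Xu (1995). \emph{Optimal Policies for Stochastic and Dynamic Vehicle Routing Problems}. Ph.D. thesis, Massachusetts Institute of Technology.

\end{thebibliography}

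\end{document}
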